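\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem*{again2}{Theorem~2}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\def\hajos{Haj\'{o}s}

\title{The sparsest subcubic edge-chromatic critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with maximum degree 3 is \emph{3-critical} if it is not
3-edge-colorable, but all of its proper subgraphs are. One example is $P^*$, the
Petersen graph minus a vertex. Cranston and Rabern proved that all other simple
examples have average degree at least $\frac{46}{17}\approx2.706$. With a
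computer, and a further exception, they reached $\frac{84}{31}\approx2.710$.
We prove the optimal bound: a 3-critical graph on $n$ vertices has at least
$\frac{11n-3}{8}$ edges, with equality exactly when it is built from copies of
$P^*$ by \hajos\ joins. So the least possible average degree tends to
$\frac{11}{4}$. Our bound gives the minimum number of edges exactly for every odd
order, and to within one edge for every even order. Its proof needs no computer.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, loopless, and \emph{subcubic}, that is, of
maximum degree at most 3. We allow parallel edges, since they arise in our
induction. A \emph{coloring} is a proper edge-coloring with the colors $1,2,3$. A
vertex \emph{misses} a color if none of its edges has that color. A connected
graph $G$ is \emph{3-critical} if $G$ has no coloring but $G-e$ has one for each
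edge $e$. For simple graphs, this is the usual notion of an edge-chromatic
critical graph with $\Delta=3$. We write \emph{$k$-vertex} and
\emph{$k$-neighbor} for a vertex and a neighbor of degree $k$, and $a(G)$ for the
average degree of $G$.

The question of how sparse an edge-chromatic critical graph can be goes back to
Vizing~\cite{Vizing}. See~\cite{Woodall} for its history,
and~\cite{CMSW,TwoBounds} for recent work on general $\Delta$. For $\Delta=3$,
Jakobsen~\cite{Jak73,Jak74} proved that $a(G)\ge\frac83$, and noted that equality
holds for the graph $P^*$ obtained by deleting one vertex of the Petersen graph.
A theorem of Cariolaro and Cariolaro~\cite{CC} implies that $P^*$ is the only
simple 3-critical graph with $a(G)=\frac83$; see~\cite[Proposition~1]{CR}.
Cranston and Rabern~\cite{CR} showed that every other simple 3-critical graph has
$a(G)\ge\frac{46}{17}$. They raised this to $\frac{84}{31}$, with an exception of
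order 17, using a computer-generated proof of about 100 pages. We know of no later
improvement. They also asked for the least average degree that infinitely many
3-critical graphs can attain. The known upper bound, $\frac{11}4$, is due to
Fiorini and Wilson~\cite{FW}; see also~\cite{Woodall}. We now recall a
construction that gives it.

Let $G_1$ and $G_2$ be disjoint graphs, and let $x_iy_i$ be an edge of $G_i$.
Deleting these two edges, identifying $x_1$ with $x_2$, and adding the edge
$y_1y_2$ gives a \emph{\hajos\ join} of $G_1$ and $G_2$. We consider only joins
that are subcubic. Jakobsen~\cite{Jak73} showed that such a join of two 3-critical
graphs is 3-critical. Let $\HH$ be the smallest family that contains $P^*$ and is
closed under these joins. A member built from $k$ copies of $P^*$ has $8k+1$
vertices and $11k+1$ edges, and every $k\ge1$ occurs.

Our main result says that no 3-critical graph is sparser than these.

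\begin{thm}\label{thm:bound}
Every 3-critical graph $G$ on $n$ vertices has at least $\frac{11n-3}{8}$ edges.
Equivalently, $a(G)\ge\frac{11}4-\frac3{4n}$.
\end{thm}

We also find all the graphs that meet the bound.

\begin{thm}\label{thm:equality}
A 3-critical graph on $n$ vertices has exactly $\frac{11n-3}{8}$ edges if and only
if it belongs to $\HH$.
\end{thm}

So the answer to the question of Cranston and Rabern is $\frac{11}4$. To say more,
we use some known facts about simple graphs. Replacing a 3-vertex by a triangle
preserves 3-criticality~\cite{BBG}. Brinkmann and Steffen~\cite{BS} showed by
computer that no 3-critical graph has even order less than 22, and that
Goldberg's graph~\cite{Goldberg} is the only one of order 22. It has four
2-vertices, and so 31 edges; see~\cite{ChenShan}. These facts are used only in the
following corollary.

\begin{cor}\label{cor}
Let $f(n)$ be the least number of edges in a simple 3-critical graph of order $n$,
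and let $g(n)=\lceil\frac{11n-3}8\rceil$.
\begin{enumerate}
\item[(a)] If $n$ is odd and $n\ge5$, then $f(n)=g(n)$.
\item[(b)] If $n$ is even and $n\ge22$, then $g(n)\le f(n)\le g(n)+1$.
\item[(c)] A simple 3-critical graph $G$ that is not $P^*$ or a \hajos\ join of
two copies of $P^*$ has $a(G)\ge\frac{68}{25}=2.72$, and this is best possible.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\sigma=8|E(G)|-11|V(G)|$. A join with $P^*$ adds 8 vertices and preserves
$\sigma$. Replacing a 3-vertex by a triangle adds 2 vertices and raises $\sigma$
by 2. Starting from $P^*$, we reach each odd order $n\ge9$ with $\sigma\le3$.
Starting from $K_4$ with one edge subdivided, we reach orders 5 and 7 with
$\sigma\le3$. Starting from Goldberg's graph, we reach each even order $n\ge22$
with $\sigma\le12$. Now Theorem~\ref{thm:bound} gives (a) and (b).

If $a(G)<\frac{68}{25}$, then $-3\le\sigma<-\frac{3n}{25}$. Since
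$\sigma\equiv-3n\pmod 8$, this forces $n\in\{3,6,9,14,17\}$. No simple 3-critical
graph has order 3, 6, or 14. For orders 9 and 17 we have $\sigma=-3$, so
Theorem~\ref{thm:equality} applies. The members of $\HH$ of order 25 show that (c)
is sharp.
\end{proof}

In (b) the larger value is correct when $n=22$. We do not settle which is correct
in general.

From~\cite{CR} we take the notions of poor and rich vertices, and the idea of
discharging to poor fragments. We combine these with the potential method of
Kostochka and Yancey~\cite{KY}. As in the work of Dvo\v{r}\'ak and Mohar~\cite{DM}
on flow-critical graphs, our induction counts edges after some vertex sets have
been contracted. The main new step concerns pairs of 2-vertices that are forced to
miss the same color. We show that a graph with too few edges has such a pair, and
we give the pair a new common neighbor. This yields either a smaller
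counterexample, or one of the same size that contains a larger part of $P^*$. The
second outcome cannot keep recurring.

\section{Boxes, discharging, proof of the bound}
\label{sec:main}

We start this section with some tools and a stronger form of
Theorem~\ref{thm:bound}. We then prove it, relying on the reducibility lemmas in
Section~\ref{sec:red}.

Let $X$ be a nonempty proper subset of $V(G)$. The \emph{piece} on $X$ consists of
$G[X]$ and the edges leaving $X$. The latter are \emph{dangling}: each is attached
only to its end in $X$. So vertices have the same degree in the piece as in $G$.
A coloring of the piece must also color its dangling edges. Every coloring of
$G[X]$ extends to the piece, so every piece of a 3-critical graph has a coloring.
When a coloring is understood, we write $e=i$ to say that the edge $e$ has color
$i$.

An \emph{$(i,j)$-chain} is a component formed by the edges colored $i$ or $j$. It
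is a cycle or a path, and each end of a path is either a dangling edge or a vertex
that misses $i$ or $j$. To \emph{swap} a chain is to exchange its two colors; the
result is again a coloring. A dangling edge is \emph{closed} if, in every coloring
of the piece, no chain containing it ends at a vertex.

Parts (a) and (c) of the next lemma are standard, and (c) is a case of Vizing's
Adjacency Lemma.

\begin{lem}\label{lem:basic}
Let $G$ be 3-critical.
\begin{enumerate}
\item[(a)] $G$ is 2-edge-connected.
\item[(b)] In any piece of $G$, the vertex of a closed edge is a 3-vertex with no
2-neighbor in the piece.
\item[(c)] Each 2-vertex has two distinct neighbors, both of degree 3, and no
vertex has two 2-neighbors. Hence $|E(G)|\ge\frac43|V(G)|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Colorings of the pieces on the two sides of a cut-edge could be permuted to
agree on it.

(b) Let $e$ be closed, with vertex $v$, and take a coloring with $e=1$. If $v$
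misses $j$, then the $(1,j)$-chain from $e$ ends at $v$. So $v$ is a 3-vertex.
Suppose that $v$ has a 2-neighbor $x$ in the piece, say with $vx=2$. Since $e$ is
closed, $x$ does not miss 1, so it misses 3. Swap the $(1,3)$-chain ending at $x$,
which avoids $e$. Now the $(1,2)$-chain from $e$ ends at $x$, a contradiction.

(c) Let $u$ be a 2-vertex. In the piece on $V(G)-u$, the two dangling edges always
have the same color, since otherwise $G$ has a coloring. So they are attached to
distinct vertices. They are also closed, since swapping a chain that contains just
one of them would make them differ. Now apply (b). It follows that there are at
least twice as many 3-vertices as 2-vertices, which gives the inequality.
\end{proof}

Next we consider small edge-cuts. Part (a) below is essentially due to
Jakobsen~\cite{Jak73}.

\begin{lem}\label{lem:cuts}
Let $G$ be 3-critical, and let $X$ be a nonempty proper subset of $V(G)$.
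\begin{enumerate}
\item[(a)] Suppose that exactly two edges $f,g$ leave $X$. On one side of this
cut, the \emph{equal side}, every coloring of the piece gives $f$ and $g$ the same
color. On the other, the \emph{unequal side}, none does. Replacing the unequal
side by a single 2-vertex gives a 3-critical graph. If the unequal side has at
least two vertices, then so does replacing the equal side, with $f$ and $g$, by a
single edge.
\item[(b)] If exactly three edges $f,g,h$ leave $X$, then some coloring of the
piece on $X$ gives $f$ and $g$ different colors.
\item[(c)] If exactly three edges leave $X$, then their ends outside $X$ are not
all 2-vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both pieces have colorings, and no two of these agree on $f$ and $g$, even
after permuting colors. This gives the first assertion. It also shows that neither
new graph has a coloring. The new edge in the second graph is not a loop, by
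Lemma~\ref{lem:basic}(a). Deleting a new edge from either graph leaves a colorable
graph, since pieces of $G$ are colorable. If $e$ is any other edge, then in a
coloring of $G-e$ the replaced side is fully colored. So $f$ and $g$ are related
as that side requires, and we get a coloring of the new graph minus $e$.

(b) Suppose that $f$ and $g$ always agree, and take a coloring of the piece with
$f=g=1$. A chain containing $h$ contains neither $f$ nor $g$, since otherwise
swapping it would make them differ. So we can give $h$ any color and keep $f=g=1$.
In a coloring of $G-h$ the edges $f$ and $g$ agree, say with color 1. Recoloring
the piece on $X$ now extends this coloring to $G$, a contradiction.

(c) Suppose that these ends are 2-vertices $u_1,u_2,u_3$. By
Lemma~\ref{lem:basic} they are distinct and pairwise nonadjacent. So each has one
edge to $X$ and one to the set $Y$ of remaining vertices. By (b), the pieces on
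$X$ and $Y$ have colorings in which the dangling edges are not all alike. Let
$\alpha_i$ and $\beta_i$ be the colors they give to the two edges at $u_i$. The
cells $(\alpha_i,\beta_i)$ of a $3\times3$ array are not all in one row, nor all
in one column. By Hall's Theorem, some permutation $\pi$ has
$\pi(\alpha_i)\ne\beta_i$ for all $i$. Applying $\pi$ on $X$ yields a coloring of
$G$, a contradiction.
\end{proof}

A \emph{boxed graph} is a pair $(G,\B)$, where $G$ is 3-critical and $\B$ is a
possibly empty family of disjoint nonempty proper subsets of $V(G)$, called
\emph{boxes}. A vertex in no box is \emph{plain}. The \emph{quotient} $Q$ is
formed by identifying each box to one vertex and deleting the edges inside boxes.
It need not be subcubic, but it is 2-edge-connected and has at least two vertices.
The \emph{degree} of a box is its degree in $Q$, and the box is \emph{wide} if
this is at least 3. Let $s$ be the number of plain vertices. The \emph{rank} of
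$(G,\B)$ is $r=|E(Q)|-|V(Q)|+1$, and its \emph{surplus} is
\begin{equation}\label{eq:surplus}
\sigma=8|E(Q)|-11s-8|\B|=8(r-1)-3s.
\end{equation}
Always $r\ge1$, with equality exactly when $Q$ is a cycle. Theorem~\ref{thm:bound}
is the case $\B=\emptyset$ of the following.

\begin{thm}\label{thm:boxed}
Every boxed graph has $\sigma\ge-3$. If some box is wide, then $\sigma\ge-2$.
\end{thm}

We adapt the terms of~\cite{CR} to boxed graphs. A plain 3-vertex is \emph{poor}
if it has a plain 2-neighbor, and is \emph{rich} otherwise. A \emph{poor fragment}
is a component of the subgraph induced by the poor vertices. For a rich vertex
$w$, let $p(w)$ be the sum, over the edges from $w$ to poor vertices, of the order
of the fragment that the edge enters.

\begin{lem}\label{lem:discharge}
Let $(G,\B)$ be a boxed graph in which every box is wide, every poor fragment is a
single vertex or a single edge, and $p(w)\le4$ for every rich vertex $w$. Then
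$\sigma\ge0$.
\end{lem}

\begin{proof}
Give charge $4d-11$ to each plain vertex of degree $d$, and $4d-8$ to each box of
degree $d$. These charges sum to $\sigma$. By Lemma~\ref{lem:basic}(c), each poor
vertex has exactly one edge to a plain 2-vertex. So exactly two edges go from each
poor fragment to rich vertices or boxes. We move charge by two rules.
\begin{enumerate}
\item[(R1)] A plain 2-vertex receives $\frac32$ along each of its edges.
\item[(R2)] A poor fragment of order $j$ receives $\frac j4$ along each of its
edges to a rich vertex or a box.
\end{enumerate}
A plain 2-vertex ends with $-3+3=0$. A fragment of order $j$ ends with
$j-\frac{3j}2+\frac j2=0$ in total. A rich vertex $w$ ends with
$1-\frac{p(w)}4\ge0$. A box of degree $d\ge4$ keeps at least
$4d-8-\frac{3d}2>0$. By Lemma~\ref{lem:cuts}(c), a box of degree 3 keeps at least
$4-\frac32-\frac32-\frac12>0$.
\end{proof}

To reach the hypotheses of Lemma~\ref{lem:discharge}, we need two kinds of
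reduction. The first removes small dense sets.

\begin{lem}\label{lem:dense}
Let $(G,\B)$ be a boxed graph with rank $r$ and surplus $\sigma$.
\begin{enumerate}
\item[(a)] If the plain vertices span parallel edges or a triangle, then some
boxed graph has rank $r-1$ and surplus $\sigma-2$.
\item[(b)] If $\sigma<0$ and a set $Z$ of eight plain vertices spans at least ten
edges, then $(G,\B\cup\{Z\})$ is a boxed graph with rank less than $r$ and surplus
at most $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If two plain vertices are joined by parallel edges, make them a box. They span
exactly two edges and are not all of $V(G)$, since $G$ is not colorable. Otherwise,
contract a plain triangle to a plain vertex. A coloring of the edges outside the
triangle extends to it if and only if the edges leaving it have distinct colors,
so the new graph is 3-critical. In both cases $r$ drops by 1 and $s$ drops by 2.

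(b) If $Z=V(G)$, then $|E(G)|\ge11$ by Lemma~\ref{lem:basic}(c), so $\sigma\ge0$.
Thus $Z$ is a proper subset. Making it a box lowers $r$ by at least 3 and lowers
$s$ by 8.
\end{proof}

The second reduction is the main one. A \emph{tie} in a boxed graph is a triple
$(e;y,z)$, where $e$ is an edge and $y,z$ are distinct plain 2-vertices not
incident with $e$, such that
\begin{itemize}
\item $y$ and $z$ miss the same color in every coloring of $G-e$, and
\item some path of plain vertices joins $y$ to an end of $e$.
\end{itemize}
Given a tie, we write $+t$ for adding a new vertex $t$ adjacent to $y$ and $z$.
The graph $G-e+t$ is subcubic and has no coloring, so we can fix a 3-critical
subgraph $W$ of it. Since $G-e$ is colorable and $W$ has no cut-edge, $W$ contains
both edges at $t$.

We use $W$ to split $(G,\B)$ in two. Let $\B_W$ consist of the nonempty sets
$B\cap V(W)$ with $B\in\B$. Let $X$ be the union of $V(W)-t$ and all boxes that
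meet $V(W)$. Let $\B'$ consist of $X$ and the boxes disjoint from $X$. We write
$r_W,s_W,\sigma_W$ for the parameters of $(W,\B_W)$, and $r',s',\sigma'$ for those
of $(G,\B')$. If $X=V(G)$, then $(G,\B')$ is not a boxed graph, but the formulas
still give $r'=s'=0$ and $\sigma'=-8$. Finally, let $\kappa$ count the edges of
$Q$ that have both ends in $X$ but are not in $W$.

\begin{lem}\label{lem:split}
With this notation,
\[
r=r'+r_W-1+\kappa,\qquad s=s'+s_W-1,\qquad \sigma=\sigma'+\sigma_W+3+8\kappa.
\]
If $X=V(G)$, then $\kappa\ge1$. In all cases $r'<r$ and $r_W\le r$.
\end{lem}

\begin{proof}
Let $Q'$ and $Q_W$ be the two new quotients. We have
\[
|E(Q)|=|E(Q')|+|E(Q_W)|-2+\kappa,\qquad |V(Q)|=(|V(Q')|-1)+(|V(Q_W)|-1).
\]
This gives the formula for $r$. The one for $s$ is immediate, and the one for
$\sigma$ follows from~\eqref{eq:surplus}. If $X=V(G)$, then $\kappa$ counts $e$;
otherwise $r'\ge1$. Hence $r_W\le r$. By Lemma~\ref{lem:basic}(c), the plain
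vertex $y$ has degree 3 in $W$. So $r_W\ge2$, and $r'<r$.
\end{proof}

The following lemma collects all that we need about unavoidable configurations. We
apply it twice, once for Theorem~\ref{thm:boxed} and once for
Theorem~\ref{thm:equality}.

\begin{lem}\label{lem:summary}
Let $\C$ be a class of boxed graphs, and suppose that every $(G,\B)\in\C$ has the
following properties.
\begin{enumerate}
\item[(P1)] The surplus is negative, and every box is wide.
\item[(P2)] The plain vertices span no parallel edges and no triangle, and no
eight of them span ten or more edges.
\item[(P3)] For each tie $(e;y,z)$, some end $u$ of $e$ is a plain 2-vertex.
Further, $\C$ has a member $(W,\B_W)$ with $W\subseteq G-u+t$ whose plain vertices
are $t$ and the plain vertices of $G$ other than $u$, and which contains every
edge of $G-u+t$ at these vertices.
\end{enumerate}
Then $\C$ is empty.
\end{lem}

Before proving Lemma~\ref{lem:summary}, we deduce the bound from it.

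\begin{proof}[Proof of Theorems~\ref{thm:bound} and~\ref{thm:boxed}]
Suppose that Theorem~\ref{thm:boxed} fails. A counterexample has $\sigma\le-4$, or
has $\sigma=-3$ and a wide box. In the second case $r\ge2$, so in both cases
$s\ge2$ by~\eqref{eq:surplus}. Among all counterexamples, first minimize $r$, then
minimize $|\B|$, and then maximize $s$. The maximum exists. Indeed, $Q$ has at
most $2r-2$ vertices of degree at least 3. Also, plain 2-vertices are pairwise
nonadjacent, so their number is at most $|E(Q)|/2$; this bounds it in terms of $r$
and $|\B|$. Let $\C$ be the class of all counterexamples that are optimal in this
sense. We check (P1)--(P3) for $(G,\B)\in\C$.

Suppose that a box $B$ has degree 2, and apply Lemma~\ref{lem:cuts}(a). If $B$ is
the unequal side, replace it by a plain 2-vertex. This keeps $r$ and lowers
$\sigma$ by 3. If $B$ is the equal side, replace it by an edge, which is allowed
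since $s\ge2$. If the new edge lies inside a box, then $r$ drops by 1 and $\sigma$
drops by 8. Otherwise $r$, $\sigma$, and the degrees of the other boxes are
unchanged. Each outcome is a counterexample with rank at most $r$ and fewer boxes,
a contradiction. This proves (P1). Property (P2) follows from
Lemma~\ref{lem:dense} and the minimality of $r$.

For (P3), take a tie $(e;y,z)$ and use the notation of Lemma~\ref{lem:split}. If
$X=V(G)$, then $\sigma'+3+8\kappa\ge3$. Otherwise $\sigma'\ge-3$, since $r'<r$.
So in both cases $\sigma_W\le\sigma$.

We claim that $(W,\B_W)$ is a counterexample. If not, then $\sigma_W=\sigma=-3$,
so $\B$ has a wide box $B$, while $\B_W$ has none. Also $X\ne V(G)$, $\kappa=0$,
and $\sigma'=-3$. By the minimality of $r$, no box of $\B'$ is wide. Hence
$B\subseteq X$, and exactly two edges leave $X$. Since $\kappa=0$, every edge of
$Q$ that has an end in $X$ and is not in $W$ must leave $X$. Follow the path of
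plain vertices from $y$ to $e$, and then $e$ itself. The first edge on this route
that is not in $W$ leaves $X$ at a plain vertex. So at most one edge leaving $B$
is missing from $W$. Thus $B$ has degree 3, and $B\cap V(W)$ has degree 2 in $W$.

If $B\cap V(W)$ is the equal side of its cut in $W$, then these two edges also
agree in every coloring of the piece of $G$ on $B$. This contradicts
Lemma~\ref{lem:cuts}(b). If it is the unequal side, then replacing it by a plain
2-vertex gives a boxed graph with surplus $-6$, rank at most $r$, and fewer than
$|\B|$ boxes. This contradiction proves the claim.

Since $r_W\le r$ and $|\B_W|\le|\B|$, our choice of $(G,\B)$ gives $r_W=r$,
$|\B_W|=|\B|$, and $s_W\le s$. By Lemma~\ref{lem:split}, $s'\ge1$ and
$r'+\kappa=1$. So $X\ne V(G)$, $r'=1$, and $\kappa=0$. Now the quotient of
$(G,\B')$ is a cycle, and $X$ is its only box. Its other vertices are 2-vertices
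of $G$, so by Lemma~\ref{lem:basic}(c) there is just one of them, say $u$. Hence
$s_W=s$, and $(W,\B_W)\in\C$. The only edges of $Q$ missing from $W$ are the two
at $u$, so $e$ is one of these. This proves (P3).

Lemma~\ref{lem:summary} now says that $\C$ is empty, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,
 three/.style={circle,draw,inner sep=1pt,minimum size=17pt},
 two/.style={rectangle,draw,inner sep=2pt,minimum size=15pt}]
\begin{scope}
\node[three] (v1) at (0,0) {$v_1$};
\node[three] (v2) at (1.1,0) {$v_2$};
\node[three] (v3) at (2.2,0) {$v_3$};
\node[two] (u1) at (0,1.2) {$u_1$};
\node[two] (u2) at (1.1,1.2) {$u_2$};
\node[two] (u3) at (2.2,1.2) {$u_3$};
\draw (v1)--(v2)--(v3) (v2)--(u2) (v3)--(u3);
\draw (v1)--node[left]{$e$}(u1);
\draw (v1)--(-.7,0) (v3)--(2.9,0) (u1)--(0,2);
\draw (u2)--node[right]{$c_2$}(1.1,2);
\draw (u3)--node[right]{$c_3$}(2.2,2);
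\node at (1.1,-1.3) {(a)};
\end{scope}
\begin{scope}[xshift=5.6cm]
\node[three] (v1) at (0,0) {$v_1$};
\node[three] (v2) at (1.2,0) {$v_2$};
\node[two] (u2) at (1.6,1.15) {$u_2$};
\node[three] (q) at (.6,1.9) {$q$};
\node[three] (w) at (-.4,1.15) {$w$};
\node[two] (u1) at (-1.2,0) {$u_1$};
\draw (u1)--(v1)--(v2)--(u2) (q)--(w);
\draw (u2)--node[above right]{$c_2$}(q);
\draw (w)--node[right]{$a$}(v1);
\draw (w)--node[above]{$e$}(-1.3,1.15);
\draw (q)--node[right]{$k$}(.6,2.8);
\draw (v2)--node[right]{$b$}(1.2,-.85);
\draw (u1)--node[right]{$c_1$}(-1.2,-.85);
\node at (.3,-1.3) {(b)};
\end{scope}
\begin{scope}[xshift=10.6cm]
\node[three] (v1) at (0,0) {$v_1$};
\node[three] (v2) at (1.1,0) {$v_2$};
\node[two] (u1) at (-1.1,0) {$u_1$};
\node[two] (u2) at (2.2,0) {$u_2$};
\node[three] (w) at (0,1.1) {$w$};
\node[three] (q) at (-1.1,1.1) {$q$};
\node[three] (qq) at (1.1,1.1) {$q'$};
\node[two] (y) at (-1.1,2.1) {$y$};
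\node[two] (yy) at (1.1,2.1) {$y'$};
\draw (u1)--(v1) (v2)--(u2) (y)--(q)--(w)--(qq)--(yy);
\draw (v1)--node[above]{$e$}(v2);
\draw (v1)--node[left]{$a$}(w);
\draw (q)--node[above]{$k$}(-2,1.1);
\draw (qq)--node[above]{$k'$}(2,1.1);
\draw (y)--node[left]{$\ell$}(-1.1,2.9);
\draw (yy)--node[right]{$\ell'$}(1.1,2.9);
\draw (u1)--node[right]{$c_1$}(-1.1,-.85);
\draw (v2)--node[right]{$b$}(1.1,-.85);
\draw (u2)--node[right]{$c_2$}(2.2,-.85);
\node at (.3,-1.3) {(c)};
\end{scope}
\end{tikzpicture}
\caption{Three sources of ties. Squares are 2-vertices and circles are 3-vertices.
In every coloring of $G-e$, the same color is missed by (a) $u_2$ and $u_3$,
(b) $u_1$ and $u_2$, (c) $y$ and $y'$.}
\label{fig}
\end{figure}

We prove Lemma~\ref{lem:summary} through three claims. They use the ties in
Figure~\ref{fig}, which are established in Section~\ref{sec:red}. Each claim is
about every member of $\C$.

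\begin{clm}\label{clm:pentagon}
There are no six distinct plain vertices forming a cycle $v_1v_2u_2qw$ and an edge
$u_1v_1$, where $u_1$ and $u_2$ are 2-vertices.
\end{clm}

\begin{proof}
Suppose that there are. By Lemma~\ref{lem:basic}(c), the other four are
3-vertices. By the same lemma and (P2), the six vertices span no further edge, so
we have Figure~\ref{fig}(b). By Lemma~\ref{lem:pentagon}, $(e;u_1,u_2)$ is a tie,
where $e$ is the third edge at $w$. By (P3), the other end $u$ of $e$ is a plain
2-vertex. It lies outside the six vertices, and by Lemma~\ref{lem:basic}(c) so
does its second neighbor. In the member of $\C$ given by (P3), the six vertices
therefore keep all their edges except $e$, and a new plain vertex $t$ is adjacent
to $u_1$ and $u_2$.

Now $t$ and $w$ are 2-vertices. So the cycle $v_1u_1tu_2v_2$ and the edge $wv_1$
form the same configuration again. Repeat the step above. The 2-vertex deleted
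this time lies outside the new configuration, and it is not the 3-vertex $q$. We
obtain a member of $\C$ in which the original six vertices, $t$, and a new vertex
$t'$ are all plain. They span the original six edges and also $tu_1$, $tu_2$,
$t'w$, $t't$. This contradicts (P2).
\end{proof}

\begin{clm}\label{clm:comb}
Every poor fragment is a single vertex or a single edge.
\end{clm}

\begin{proof}
By (P2), a counterexample contains a path $v_1v_2v_3$ of poor vertices. Let $u_i$
be the plain 2-neighbor of $v_i$. By (P2), $u_2\notin\{u_1,u_3\}$. By
Lemma~\ref{lem:square}, applied at $v_2$, we have $u_1\ne u_3$. So
Lemma~\ref{lem:comb} shows that $(u_1v_1;u_2,u_3)$ is a tie, and the vertex
deleted in (P3) is $u_1$. By Lemma~\ref{lem:basic}(c), the second neighbor of
$u_1$ is not in $\{v_1,v_2,v_3,u_2,u_3\}$. In the resulting member of $\C$, the
vertices $v_1$ and $t$ have degree 2. Now the cycle $v_2u_2tu_3v_3$ and the edge
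$v_1v_2$ contradict Claim~\ref{clm:pentagon}.
\end{proof}

\begin{clm}\label{clm:rich}
Every rich vertex $w$ has $p(w)\le4$.
\end{clm}

\begin{proof}
Suppose that $p(w)\ge5$. By Claim~\ref{clm:comb} and (P2), $w$ has three distinct
poor neighbors $v_1,q,q'$, and we may assume that $v_1$ has a poor neighbor
$v_2\notin\{q,q'\}$. Let $u_1,u_2,y,y'$ be the plain 2-neighbors of
$v_1,v_2,q,q'$. By (P2), $u_1\ne u_2$. By Lemma~\ref{lem:square}, applied at $w$,
the vertices $u_1,y,y'$ are distinct. By Claim~\ref{clm:pentagon},
$u_2\notin\{y,y'\}$. So we have nine distinct vertices.

Any further edge among them would contradict (P2), Claim~\ref{clm:comb},
Lemma~\ref{lem:basic}(c), or the richness of $w$. Thus they induce the tree in
Figure~\ref{fig}(c). By Lemma~\ref{lem:tree}, $(v_1v_2;y,y')$ is a tie. But
neither $v_1$ nor $v_2$ is a 2-vertex, which contradicts (P3).
\end{proof}

By Claims~\ref{clm:comb} and~\ref{clm:rich} and Lemma~\ref{lem:discharge}, every
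member of $\C$ has $\sigma\ge0$. In view of (P1), this proves
Lemma~\ref{lem:summary}.

\section{Reducibility}
\label{sec:red}

Throughout this section $G$ is an arbitrary 3-critical graph. Boxes and minimality
play no role. The first lemma also follows from configurations treated
in~\cite{CR}, partly by computer.

\begin{lem}\label{lem:square}
Let $wqyq'$ be a 4-cycle in which $y$ is a 2-vertex. Then $w$ has a neighbor off
the cycle, and this neighbor is a 3-vertex with no 2-neighbor.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(c), $w$, $q$, and $q'$ are 3-vertices. Since $G$ has no
cut-edge, their third edges $a$, $k$, and $k'$ all leave the cycle. Consider a
coloring of the piece on the remaining vertices. If $a=k=k'$, then it extends to
$G$ by alternating the other two colors on the cycle. If $a=k=1$ and $k'=2$, then
it extends by coloring $wq,qy,yq',q'w$ with $2,3,1,3$. So, by symmetry, $a$ always
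differs from both $k$ and $k'$. If $a=1$ and $k=k'=2$, then swapping the
$(1,2)$-chain from $k$ makes $a$ agree with $k$ or $k'$. Hence the three dangling
edges always have distinct colors. It follows that $a$ is closed, and we apply
Lemma~\ref{lem:basic}(b).
\end{proof}

The next lemma is a variant of the first half of~\cite[Lemma~8]{CR}, whose proof
is credited there to Woodall. We use the same swaps.

\begin{lem}\label{lem:comb}
Let $v_1v_2v_3$ be a path whose vertices have distinct 2-neighbors $u_1,u_2,u_3$,
as in Figure~\ref{fig}(a). Then $u_2$ and $u_3$ miss the same color in every
coloring of $G-u_1v_1$.
\end{lem}

\begin{proof}
It suffices to consider colorings of the piece on $V(G)-u_1$. Its dangling edge
$e=u_1v_1$ is closed, as in the proof of Lemma~\ref{lem:basic}(c). Assume that
$e=1$ and $v_1v_2=2$. Swapping a $(1,2)$-chain or $(1,3)$-chain that ends at a
vertex changes neither of these colors, nor the color of any other edge that lies
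with $e$ on a chain of the same type.

Record the colors of $c_2,u_2v_2,v_2v_3,v_3u_3,c_3$ as a word, where $c_i$ is the
second edge at $u_i$. No word begins with $313$ or ends with $123$, since then the
$(1,2)$-chain from $e$ would end at $u_2$ or $u_3$. Among the other possible
words, $u_2$ and $u_3$ miss different colors in exactly six:
\[
21323,\quad 21313,\quad 23131,\quad 13132,\quad 23121,\quad 13121.
\]
Below, $ij{:}U$ means that we swap once each $(i,j)$-chain with an end in $U$.
We have
\begin{gather*}
21323\xrightarrow{12:u_3}21313\xrightarrow{13:u_2}23131
\xrightarrow{12:u_2,u_3}13132\xrightarrow{13:u_3}31312,\\
23121\xrightarrow{12:u_2}13121\xrightarrow{13:u_3}13123\text{ or }31323.
\end{gather*}
The final words are impossible, and hence so are all six.
\end{proof}

For the other two configurations, we describe the colorings of $G$ outside a pair
of adjacent vertices that both have 2-neighbors. The analysis is in the spirit of
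Birkhoff's treatment of rings of size five~\cite{Birkhoff}.

Let $u_1v_1v_2u_2$ be an induced path in which $u_1$ and $u_2$ are 2-vertices. Let
$a,c_1,c_2,b$ be the edges leaving it at $v_1,u_1,u_2,v_2$, respectively, and let
$O$ be the piece on all the other vertices. For a coloring of $O$ with $a=1$, the
\emph{word} of the coloring lists the colors of $c_1,c_2,b$. The coloring is
\emph{2-open} if its word is $333$, $312$, or $321$. It is \emph{3-open} if its
word is $222$, $213$, or $231$. No coloring is both.

\begin{lem}\label{lem:words}
Let $\varphi$ be a coloring of $O$ with $a=1$. Its word is one of
\begin{equation}\label{eq:words}
112,\ 222;\qquad 113,\ 213;\qquad 232,\ 231;\qquad 323;\qquad 312,\ 321;\qquad 333.
\end{equation}
Further, the following hold for each $j\in\{2,3\}$.
\begin{enumerate}
\item[(a)] The $(1,j)$-chain from $a$ ends at a vertex if and only if $\varphi$ is
$j$-open. Otherwise it ends in a dangling edge that is determined by the word.
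\item[(b)] If some coloring of $O$ has $a=j$ and agrees with $\varphi$ on
$c_1,c_2,b$, then $\varphi$ is $j$-open.
\item[(c)] If $\varphi$ is $j$-open, then there is a $(2,3)$-chain with two
dangling ends whose swap gives a coloring that is not $j$-open.
\item[(d)] If $\varphi$ is 3-open, then swapping all $(1,2)$-chains that avoid $a$
gives a coloring that is not 3-open.
\end{enumerate}
\end{lem}

\begin{proof}
A coloring of $O$ extends to $G$ if and only if we can choose a color
$m\notin\{a,b\}$ for $v_1v_2$ with $c_1\in\{a,m\}$ and $c_2\in\{b,m\}$. When
$b=1$, this fails only for the words $231$ and $321$. When $b\ne1$, it fails only
if $c_1=b$ or $c_2=1$. So the word is in~\eqref{eq:words}, or is $212$ or $313$.
If it is $212$, swap the $(1,2)$-chain from $a$. The colors of $a,c_1,c_2,b$
become $2212$, $2112$, $2222$, or $2211$, and each of these extends to $G$. So
$212$ is impossible, and by symmetry so is $313$.

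For (a)--(c) we may take $j=2$. The words in~\eqref{eq:words} are grouped by the
positions of their 3's. Swap all $(1,2)$-chains that avoid $a$. The new word is in
the same group, and it differs from the old one in every entry other than a 3,
except at a dangling edge that ends the chain from $a$. So in the first four
groups this chain ends in $b$, $c_2$, $c_1$, and $c_2$, respectively, and in the
last two it ends at a vertex. This proves (a). It also proves (d), since $222$,
$213$, $231$ become $112$, $113$, $232$.

Under the hypothesis of (b), exchanging 1 and 2 in the word of $\varphi$ gives
another word in~\eqref{eq:words}. This is true only of $333$, $312$, and $321$.

For (c), swap the $(2,3)$-chain from $c_1$. If it ended at a vertex, then the new
word would be $233$, $212$, or $221$, which is impossible. After the swap $c_1=2$,
so the coloring is not 2-open.
\end{proof}

\begin{lem}\label{lem:pentagon}
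If Figure~\ref{fig}(b) is an induced subgraph of $G$, with the degrees shown, then
$u_1$ and $u_2$ miss the same color in every coloring of $G-e$.
\end{lem}

\begin{proof}
Let $\varphi$ be a coloring of $G-e$, say with $k=1$. We first show that $c_1\ne1$
and $b\in\{1,c_1\}$. To do so we turn $\varphi$ into a coloring of $O$, changing
only $e$, $wq$, $a$, and $c_2$. Give $e$ a color missed by its end other than $w$.

Suppose that $e\ne1$, say $e=2$. Put $wq=3$, $a=1$, and $c_2=2$. The words
in~\eqref{eq:words} with $c_2=2$ are $222$, $323$, and $321$, and each has the
desired form. Suppose instead that $e=1$. Now we may put $a=c_2=2$ and $wq=3$, or
$a=c_2=3$ and $wq=2$. By~\eqref{eq:words}, whenever $a$ and $c_2$ agree, $b$
differs from both $a$ and $c_1$. So $b=1$ and $c_1\ne1$, as desired.

Return to $\varphi$, and assume by symmetry that $c_1=2$. If $b=1$, then $u_2$
misses 1. So does $u_1$, since otherwise color 1 would be absent from the 5-cycle.
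If $b=2$, then $u_1v_1$ and $u_2v_2$ have the same color, as both avoid 2 and the
color of $v_1v_2$. Also $v_1w=2$, so $wq=3$ and $qu_2=2$. Again $u_1$ and $u_2$
miss the same color.
\end{proof}

\begin{lem}\label{lem:tree}
If Figure~\ref{fig}(c) is an induced subgraph of $G$, with the degrees shown, then
$y$ and $y'$ miss the same color in every coloring of $G-v_1v_2$.
\end{lem}

\begin{proof}
We prove this for all colorings of $O$. Permute colors so that $a=1$, $wq=2$, and
$wq'=3$. The \emph{state} of the coloring is the pair $(k\ell,k'\ell')$, where each
edge stands for its color. The possibilities are as follows.
\[
\begin{array}{c|cccc}
k\ell&11&12&32&33\\\hline
qy&3&3&1&1\\
y\text{ misses}&2&1&3&2
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
k'\ell'&11&13&23&22\\\hline
q'y'&2&2&1&1\\
y'\text{ misses}&3&1&2&3
\end{array}
\]
We must exclude every state except $(11,23)$, $(12,13)$, and $(32,11)$. Exchanging
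primed and unprimed names, and also colors 2 and 3, turns a state into its
\emph{mirror image}. Excluding a state also excludes its mirror image. Below,
(a)--(d) refer to Lemma~\ref{lem:words}.

\medskip\noindent\emph{Step 1: the states $(11,22)$, $(33,11)$, and $(33,22)$.}
Since $k=\ell$, we can give $wq$ any color other than that of $k$, and then color
$qy$. The same holds for $wq'$. Since $k\ne k'$, we can thus give $a$ any color,
changing nothing else outside the path $yqwq'y'$. By (b), the coloring is both
2-open and 3-open, which is impossible.

\medskip\noindent\emph{Step 2: the state $(11,11)$.}
Let $\varphi$ have this state. Passing to the mirror image if needed, we assume
that $\varphi$ is not 2-open. The path $yqwq'y'$ is a $(2,3)$-chain; let
$\varphi'$ result from swapping it. By (a), the $(1,2)$-chain from $a$ ends in the
same dangling edge in $\varphi$ and in $\varphi'$. Follow it from that edge until
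it first reaches the path. It does not arrive along $\ell$, since in $\varphi$ it
would stop at $y$. It does not arrive along $\ell'$, since in $\varphi'$ it would
stop at $y'$. Exchanging all primed and unprimed names if needed, including
$\varphi$ and $\varphi'$, we assume that it arrives along $k$.

In $\varphi'$ the chain continues along $qy$ and $\ell$. It must then return to
the path, and it can do so only along $k'$. So there is a path $R$, colored 1 and
2 in both colorings, that starts with $\ell$, ends with $k'$, and has no interior
vertex on $yqwq'y'$. Starting from $\varphi$, exchange 1 and 2 on $R$, and put
$wq'=1$, $q'y'=3$, and $a=3$. This is a coloring of $O$, so $\varphi$ is 3-open by
(b).

In $\varphi$, the $(1,2)$-chain that ends at $y$ contains $R$, $q'y'$, and
$\ell'$, and it avoids $a$. So swapping all $(1,2)$-chains that avoid $a$ gives
the state $(12,22)$. Now the $(1,3)$-chain from $a$ ends at $y'$, so the new
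coloring is 3-open by (a). This contradicts (d).

\medskip\noindent\emph{Step 3: all states with $k\ell=33$ or $k'\ell'=22$.}
By symmetry and Step~1, it suffices to treat $(33,13)$ and $(33,23)$. In both, the
$(1,2)$-chain from $a$ ends at $y$. So the coloring is 2-open, and hence not
3-open. In the state $(33,13)$, the $(1,3)$-chain ending at $y'$ therefore avoids
$a$. Swapping it gives $(33,11)$ or $(11,11)$, both already excluded. In the state
$(33,23)$, swapping the $(1,2)$-chain ending at $y'$ gives $(33,13)$.

\medskip\noindent\emph{Step 4: the state $(11,13)$ and its mirror image $(12,11)$.}
In the state $(11,13)$, the $(1,3)$-chain ending at $y'$ must contain $a$, since
otherwise swapping it gives $(11,11)$ or $(33,11)$. So every coloring with this
state is 3-open. The edges at $y,q,w,q',y'$ with color 2 or 3 all lie on one
$(2,3)$-chain, which ends at $y$. Thus the swap in (c) preserves the state. But
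the result is not 3-open, a contradiction.

\medskip\noindent\emph{Step 5: the state $(12,23)$ and its mirror image $(32,13)$.}
Take a coloring with state $(12,23)$. If it is not 2-open, then the $(1,2)$-chains
ending at $y$ and at $y'$ avoid $a$. Swapping them (only once, if they coincide)
gives $(11,13)$. So every coloring with this state is 2-open.

The edges $\ell,qy,wq,wq',k'$ lie on one $(2,3)$-chain. This is also the chain
that ends at $y'$, since otherwise swapping the latter gives $(12,22)$. Again the
swap in (c) preserves the state, and the result is not 2-open, a contradiction.

\medskip\noindent\emph{Step 6: the state $(32,23)$.}
This state is its own mirror image, so assume that the coloring is not 2-open. The
$(1,2)$-chain ending at $y'$ avoids $a$, and swapping it gives $(32,13)$, which we
excluded in Step~5.

\medskip
We have now excluded thirteen of the sixteen states, and the three that remain are
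the desired ones.
\end{proof}

\section{The graphs that meet the bound}
\label{sec:equality}

We finish by proving Theorem~\ref{thm:equality}, which we restate. In this section
a graph is viewed as a boxed graph with no boxes, so its surplus is
$8|E(G)|-11|V(G)|$.

\begin{again2}
A 3-critical graph on $n$ vertices has exactly $\frac{11n-3}{8}$ edges if and only
if it belongs to $\HH$.
\end{again2}

\begin{proof}
We saw that each member of $\HH$ has surplus $-3$. For the converse, call a
2-edge-cut \emph{nontrivial} if each side has at least two vertices. Every member
of $\HH$ other than $P^*$ has such a cut, since in a subcubic join one of the two
identified vertices was a 2-vertex.

Suppose that a 3-critical graph with surplus $-3$ has a nontrivial 2-edge-cut.
Lemma~\ref{lem:cuts}(a) gives two smaller 3-critical graphs, of which it is a
\hajos\ join. Together they have one more vertex and one more edge than it does,
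so their surpluses sum to $-6$. By Theorem~\ref{thm:bound}, both have surplus
$-3$. We call them the \emph{factors} of the cut.

Now suppose that the theorem fails. Let $\C$ be the class of 3-critical graphs
outside $\HH$ that have surplus $-3$ and, subject to this, minimum order $n$. Take
$G\in\C$. By the previous paragraph, $G$ has no nontrivial 2-edge-cut. We verify
(P1)--(P3), which contradicts Lemma~\ref{lem:summary}.

Property (P1) is clear. By Lemma~\ref{lem:dense}(a) and Theorem~\ref{thm:boxed},
$G$ is simple and triangle-free. Also $n\ne9$, since otherwise $a(G)=\frac83$, and
then $G=P^*$ by~\cite[Proposition~1]{CR}. If eight vertices span at least ten
edges, then making them a box gives surplus at most $-3$. By
Theorem~\ref{thm:boxed} this box has degree 2, so only one vertex lies outside it,
and $n=9$. This proves (P2).

For (P3), take a tie $(e;y,z)$ and apply Lemma~\ref{lem:split}. Here $X=V(W)-t$.
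Since $\sigma=-3$ and $\sigma_W\ge-3$, we get $\sigma'+8\kappa\le-3$, so
$X\ne V(G)$. Theorem~\ref{thm:boxed} now gives $\kappa=0$ and
$\sigma'=\sigma_W=-3$, and shows that exactly two edges leave $X$. This cut is
trivial, so $V(G)-X$ is a single 2-vertex $u$. Hence $W=G-u+t$, and $u$ is an end
of $e$. It remains to show that $W\notin\HH$.

Suppose that $W\in\HH$. Since $W$ has order $n\ne9$, it has a nontrivial
2-edge-cut. Choose one whose side $S$ avoiding $t$ is as small as possible, and
let $T=V(W)-S-t$. Let $j\le2$ be the number of edges between $S$ and $T$, and let
$i$ be the number of neighbors of $u$ in $S$. In $G$, exactly $j+i$ edges leave
$S$, and $j+2-i$ edges leave $T$. As $G$ has no nontrivial 2-edge-cut, $j+i\ge3$.
If $j\le1$, then just one edge leaves $T$, which is impossible. So $j=2$, and
therefore $y,z\in T$. Now also $j+2-i\ge3$, so $i=1$. Let $f$ and $g$ be the edges
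between $S$ and $T$. Let $v\in S$ and $v'\in T$ be the neighbors of $u$, and let
$h=uv$.

By Lemma~\ref{lem:cuts}(b), $S$ is not the equal side of the cut in $W$. So $f$
and $g$ differ in every coloring of the piece of $G$ on $S$. Fix a coloring of
$G-u$ with $f=1$ and $g=2$, and let $\mu$ be the color that $v'$ misses. Every
coloring of the piece on $S$ with $f=1$ and $g=2$ has $h=\mu$, since otherwise it
combines with our fixed coloring of $T$ to color $G$. If $\mu\in\{1,2\}$, then
some $(1,2)$-chain of the piece contains exactly one of $f,g,h$. Swapping it
either makes $f$ and $g$ agree, or changes $h$ alone among the three, and both are
impossible. So $\mu=3$. Thus $f,g,h$ have distinct colors in every coloring of the
piece, and so all three are closed.

Let $x_1$ and $x_2$ be the ends of $f$ and $g$ in $S$, and let $F=G[S]+x_1x_2$.
This is a factor of our cut in $W$, so $F\in\HH$ by the minimality of $n$. A
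nontrivial 2-edge-cut of $F$ would have a side containing at most one of
$x_1,x_2$. Exactly two edges of $W$ would leave that side, contrary to the choice
of $S$. Hence $F=P^*$. The 2-vertices of $F$ are $v$ and the 2-vertices of $G$ in
$S$.

If $v\in\{x_1,x_2\}$, then exactly two edges of $G$ leave $S-v$, which gives a
nontrivial 2-edge-cut. So $v\notin\{x_1,x_2\}$. By Lemma~\ref{lem:basic}(b), $x_1$
and $x_2$ are then 3-vertices of $F$ with no 2-neighbor in $F$ other than $v$. But
every 3-vertex of $P^*$ has a 2-neighbor. So $vx_1x_2$ is a triangle in $P^*$,
which is impossible. Thus $W\notin\HH$, so $W\in\C$ and (P3) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Birkhoff}
G.D. Birkhoff, \emph{The reducibility of maps}, Amer. J. Math. \textbf{35} (1913),
115--128.

\bibitem{BBG}
D.~Bokal, G.~Brinkmann, and S.~Gr\"unewald, \emph{Chromatic-index-critical graphs
of orders 13 and 14}, Discrete Math. \textbf{300} (2005), 16--29.

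\bibitem{BS}
G.~Brinkmann and E.~Steffen, \emph{3- and 4-critical graphs of small even order},
Discrete Math. \textbf{169} (1997), 193--197.

\bibitem{CC}
D.~Cariolaro and G.~Cariolaro, \emph{Colouring the petals of a graph}, Electron.
J. Combin. \textbf{10} (2003), R6.

\bibitem{CMSW}
G.~Chen, Y.~Ma, Y.~Su, and S.~Wang, \emph{Average degrees of
edge-$\Delta$-critical multigraphs}, arXiv:2606.12271.

\bibitem{ChenShan}
L.~Chen and S.~Shan, \emph{A characterization of edge-chromatic 3-critical
graphs}, arXiv:2606.27131.

\bibitem{CR}
D.W. Cranston and L.~Rabern, \emph{Subcubic edge-chromatic critical graphs have
many edges}, J. Graph Theory \textbf{86} (2017), 122--136; arXiv:1506.04225.

\bibitem{DM}
Z.~Dvo\v{r}\'ak and B.~Mohar, \emph{On density of $\mathbb{Z}_3$-flow-critical
graphs}, arXiv:2205.07498.

\bibitem{FW}
S.~Fiorini and R.J. Wilson, \emph{On the chromatic index of a graph. II},
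Combinatorics (Aberystwyth, 1973), London Math. Soc. Lecture Note Ser. 13,
Cambridge Univ. Press, 1974, 37--51.

\bibitem{Goldberg}
M.K. Goldberg, \emph{Construction of class 2 graphs with maximum vertex degree 3},
J. Combin. Theory Ser. B \textbf{31} (1981), 282--291.

\bibitem{Jak73}
I.T. Jakobsen, \emph{Some remarks on the chromatic index of a graph}, Arch. Math.
(Basel) \textbf{24} (1973), 440--448.

\bibitem{Jak74}
I.T. Jakobsen, \emph{On critical graphs with chromatic index 4}, Discrete Math.
\textbf{9} (1974), 265--276.

\bibitem{KY}
A.~Kostochka and M.~Yancey, \emph{Ore's conjecture on color-critical graphs is
almost true}, J. Combin. Theory Ser. B \textbf{109} (2014), 73--101.

\bibitem{TwoBounds}
\emph{Two lower bounds on the average degree of edge-chromatic critical graphs},
preprint, arXiv:2612.42530.

\bibitem{Vizing}
V.G. Vizing, \emph{Some unsolved problems in graph theory}, Uspehi Mat. Nauk
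\textbf{23} (1968), no.~6, 117--134.

\bibitem{Woodall}
D.R. Woodall, \emph{The average degree of an edge-chromatic critical graph},
Discrete Math. \textbf{308} (2008), 803--819.

\end{thebibliography}
\end{document}
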